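\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\Ae}{\mathfrak{ae}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lipschitz extension from the discrete cube]{On Lipschitz extension from the vertices of the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Naor and Rabani~\cite{NR17} that extending a Banach space-valued function from an $n$-point subset of a metric space can force its Lipschitz constant to grow by a constant multiple of $\sqrt{\log n}$. Equip $\R^m\times\R^m$ with the norm $\|u\|_1+\sqrt m\|v\|_\infty$. We show that if a mapping from this space to its diagonal fixes the $2^m$ points $(x,x)$ with $x\in\{-1,1\}^m$, then its Lipschitz constant is at least $\sqrt m/2$. The proof uses only the triangle inequality and one average over the cube. The same argument gives the lower bound $(\log n)^{1/(2p)}$ for extension from $n$-point subsets of $\ell_p$.
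\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of a metric space $(X,d_X)$ and let $Z$ be a Banach space. Write $\|f\|_{\Lip}$ for the Lipschitz constant of a mapping $f$. The cost of extending from $S$ to $X$ is measured by $e(X,S,Z)$, the infimum of all $K>0$ such that each Lipschitz $f:S\to Z$ is the restriction of some $F:X\to Z$ with $\|F\|_{\Lip}\le K\|f\|_{\Lip}$. Taking the supremum over all $S\subset X$ with $|S|\le n$ gives $e_n(X,Z)$. A further supremum over $X$ and $Z$ gives the absolute extendability constant $\Ae(n)$ of~\cite{LN04}. For $\e\in(0,1]$, the quantity $\Ae(\e)$ is defined in the same way, with the condition $|S|\le n$ replaced by the condition that distinct points of $S$ are at distance at least $\e\,\diam(S)$. Throughout, $\lesssim$ and $\gtrsim$ denote inequalities that hold up to a positive universal factor.

Johnson, Lindenstrauss and Schechtman~\cite{JLS86} showed that $\Ae(n)\lesssim\log n$, and Lee and Naor~\cite{LN04,LN05} lowered this to $(\log n)/\log\log n$. In the other direction, Johnson and Lindenstrauss~\cite{JL84} obtained $\Ae(n)\gtrsim\sqrt{(\log n)/\log\log n}$. The main theorem of Naor and Rabani~\cite[Theorem~1]{NR17} removes the iterated logarithm:
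\begin{equation}\label{eq:NR}
\forall\, n\in\N,\qquad \Ae(n)\gtrsim\sqrt{\log n}.
\end{equation}
This is still the best lower bound available (see~\cite[\S1.2]{NRen26}), and we know of no proof of it other than the original one. Our purpose is to prove it in a few lines, in the following explicit form.

\begin{theorem}\label{thm:main}
For every integer $n\ge2$ there are a finite-dimensional normed space $X$, a linear subspace $Z\subset X$ and an $n$-point subset $S\subset Z$ such that every $F:X\to Z$ that fixes each point of $S$ satisfies
$$
\|F\|_{\Lip}\ge\frac12\sqrt{\lfloor\log_2n\rfloor}.
$$
\end{theorem}

The inclusion $f:S\to Z$ has Lipschitz constant $1$, and its extensions are exactly the mappings $F$ of Theorem~\ref{thm:main}. Hence $\Ae(n)\ge\frac12\sqrt{\lfloor\log_2n\rfloor}$ for $n\ge 2$. This gives~\eqref{eq:NR}, the case $n=1$ being vacuous. Like the example of~\cite{NR17}, ours also recovers the bound $\Ae(\e)\gtrsim1/\e$, which Mendel and Naor~\cite{MN13} derived from a construction of Kalton~\cite{Kal12}; see Remark~\ref{rem:aspect}.

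We next compare the proof with its predecessors. In~\cite{JL84}, the set $S$ is essentially a net in the sphere of a poorly complemented $m$-dimensional subspace, and an extension of the identity is converted into a linear projection. The net must be fine, so it has about $m^{Cm}$ points, and this is the source of the $\log\log n$. Naor and Rabani avoid nets by starting from an expander graph, enlarging the distances to a subset of its vertices, and mapping that subset into its Wasserstein $1$ space. Their analysis combines a Poincar\'e inequality, estimates for average distances, and edge-disjoint paths supplied by Menger's theorem. None of these tools is needed below.

Our starting point is instead an older configuration, which consists of two copies of the cube $\{-1,1\}^m$ with corresponding vertices joined by edges. It goes back to~\cite{JLS86}. A version of it is analyzed in~\cite[\S4.1]{NR17} by means of Enflo's inequality~\cite{Enf69}, with a Euclidean target, and there it gives the lower bound $\sqrt[4]{m}$ for Lipschitz maps. Recently Chakarov, Mahabadi, Makarychev and Vakilian~\cite[Lemma~6.3]{CMMV26} treated a variant, again with a Euclidean target and a fourth-root outcome, by pairing each vertex with its neighbor in direction $i$ and summing over $i$. Lemma~\ref{lem:cube} below is a form of their averaging step.

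What we add is the choice of target, which turns $\sqrt[4]{m}$ into $\sqrt m$. The averaging needs only two pieces of information: an $\ell_1$ bound on how far the extension moves between the two copies, and an $\ell_\infty$ bound on how far it moves along an edge of the second copy. We therefore give the target the norm $\|\cdot\|_1+\sqrt m\|\cdot\|_\infty$, which records both. The large second term is affordable because all pairs of distinct vertices of the cube have the same $\ell_\infty$ distance, so this term merely adds $2\sqrt m$ to their $\ell_1$ distance. The resulting metric on the two copies is that of the Hamming cube with a pendant edge of length $\sqrt m$ attached to each vertex, $S$ being the set of leaves. Lengthening distances by an additive constant in this way is the device that is applied to expanders in~\cite{CKR04} and~\cite[\S3.1]{NR17}. We claim no novelty for the norm itself: symmetric $m$-dimensional spaces with projection constant of order $\sqrt m$ are familiar in the linear theory (see e.g.~\cite{Lew13}).

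\subsection{Finite subsets of $\ell_p$}
The same argument can be run inside $\ell_p$.

\begin{theorem}\label{thm:lp}
For every $p\in[1,2]$ there is a Banach space $Z$ such that every integer $n\ge2$ satisfies
$$
e_n(\ell_p,Z)\ge\frac14\lfloor\log_2n\rfloor^{\frac1{2p}}.
$$
\end{theorem}

In this range of $p$, the lower bounds surveyed in~\cite[\S1.2.1]{NRen26} are of order $((\log n)/\log\log n)^\theta$ with $\theta=\max\{1/4,1/p-1/2\}$. Theorem~\ref{thm:lp} removes the iterated logarithm when $p\in\{1,2\}$ and increases the exponent when $1<p<2$. In~\cite[\S1.3]{NR17} it is asked whether for each $p\in[1,2]$ some Banach space $Z$ satisfies $e_n(\ell_p,Z)/(\log n)^{1/p-1/2}\to\infty$, and it is noted that this holds for $p>4/3$. Theorem~\ref{thm:lp} gives a positive answer for all $p>1$. It does not settle the case $p=1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $x\in\{-1,1\}^m$ and $i\in\{1,\ldots,m\}$, let $\sigma_ix$ be the vector obtained from $x$ by changing the sign of its $i$th coordinate.

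\subsection{An inequality on the discrete cube}
A mapping that stays close to the identity of the cube cannot vary slowly along all of its edges.

\begin{lemma}\label{lem:cube}
Let $A,B\ge0$. Suppose that $g:\{-1,1\}^m\to\R^m$ satisfies
$$
\|x-g(x)\|_1\le A\qquad\text{and}\qquad\|g(x)-g(\sigma_ix)\|_\infty\le2B
$$
for all $x\in\{-1,1\}^m$ and $i\in\{1,\ldots,m\}$. Then $m\le A+mB$.
\end{lemma}

\begin{proof}
Put $h(x)=x-g(x)$. The $i$th coordinates of $x$ and $\sigma_ix$ differ by $2$, so by the triangle inequality
$$
2\le|h(x)_i|+|h(\sigma_ix)_i|+2B.
$$
Let $\E$ denote the average over $x\in\{-1,1\}^m$. Since $\sigma_i$ permutes the cube, averaging gives $1\le\E|h(x)_i|+B$. Summing over $i$ gives $m\le\E\|h(x)\|_1+mB\le A+mB$.
\end{proof}

\subsection{A poorly extendable identity mapping}\label{sec:example}
Set $m=\lfloor\log_2n\rfloor$ and let $X=\R^m\times\R^m$, with the norm
$$
\|(u,v)\|_X\eqdef\|u\|_1+\sqrt m\,\|v\|_\infty.
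$$
Let $Z=\{(u,u):u\in\R^m\}$ be the diagonal, and let $S$ be any $n$-point subset of $Z$ that contains the $2^m$ points $(x,x)$ with $x\in\{-1,1\}^m$.

Suppose that $F:X\to Z$ is $L$-Lipschitz and fixes each point of $S$. For $x\in\{-1,1\}^m$ write $F(x,0)=(g(x),g(x))$. The point $(x,0)$ is at distance $\sqrt m$ from $(x,x)$ and at distance $2$ from $(\sigma_ix,0)$. Hence
\begin{align}
\|x-g(x)\|_1&\le\|F(x,x)-F(x,0)\|_X\le L\sqrt m,\label{eq:vertical}\\
\sqrt m\,\|g(x)-g(\sigma_ix)\|_\infty&\le\|F(x,0)-F(\sigma_ix,0)\|_X\le2L.\label{eq:horizontal}
\end{align}
Lemma~\ref{lem:cube}, with $A=L\sqrt m$ and $B=L/\sqrt m$, yields $m\le2L\sqrt m$. Thus $L\ge\sqrt m/2$.\qed

\begin{remark}\label{rem:sharp}
The least possible value of $L$ in this example is exactly $(1+\sqrt m)/2$. Indeed, $\|w\|_\infty\le\|w\|_1\le m\|w\|_\infty$ for all $w\in\R^m$, so
$$
\|(w,w)\|_X\ge\frac{1+\sqrt m}{\sqrt m}\|w\|_1\qquad\text{and}\qquad\|(w,w)\|_X\ge(1+\sqrt m)\|w\|_\infty.
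$$
Using these in~\eqref{eq:vertical} and~\eqref{eq:horizontal} allows us to take $B=L/(1+\sqrt m)$ and $A=mB$, whence $L\ge(1+\sqrt m)/2$. Conversely, the linear projection $P(u,v)=\frac12(u+v,u+v)$ fixes all of $Z$ and satisfies
$$
\|P(u,v)\|_X\le\frac{\|(u,u)\|_X+\|(v,v)\|_X}{2}\le\frac{1+\sqrt m}{2}\|u\|_1+\frac{m+\sqrt m}{2}\|v\|_\infty=\frac{1+\sqrt m}{2}\|(u,v)\|_X.
$$
\end{remark}

\begin{remark}\label{rem:aspect}
When $n=2^m$, the smallest positive distance in $S$ is $2+2\sqrt m$ and the diameter of $S$ is $2m+2\sqrt m$. Their ratio is $1/\sqrt m$. Given $\e\in(0,1]$, the choice $m=\lfloor1/\e^2\rfloor$ therefore shows that $\Ae(\e)\ge\sqrt m/2\ge1/(2\sqrt2\,\e)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:lp}}

For $m\in\N$ put $r=m^{1/(2p)}$, and let $Z_m$ be $\R^m$ with the norm $\max\{\|u\|_p,r\|u\|_\infty\}$. Let $Z$ be the $\ell_2$ direct sum of the spaces $\{Z_m\}_{m=1}^\infty$. Each $Z_m$ is the range of a norm-one projection on $Z$, so $e_n(\ell_p,Z)\ge e_n(\ell_p,Z_m)$. It thus suffices to show that $e_{2^m}(\ell_p,Z_m)\ge r/4$ for every $m$.

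Identify $\R^m$ with the span of the first $m$ coordinates of $\ell_p$. Among the remaining standard basis vectors, choose $2^m$ distinct ones and label them $e_x$, where $x\in\{-1,1\}^m$. Define
$$
S\eqdef\big\{x+re_x:\ x\in\{-1,1\}^m\big\}\subset\ell_p,
$$
and let $f:S\to Z_m$ be given by $f(x+re_x)=x$. For distinct $x,y\in\{-1,1\}^m$ we have
$$
\|x-y\|_{Z_m}=\max\{\|x-y\|_p,2r\}\le2\big(\|x-y\|_p^p+2r^p\big)^{\frac1p}=2\|(x+re_x)-(y+re_y)\|_p,
$$
so $\|f\|_{\Lip}\le2$.

Let $F:\ell_p\to Z_m$ be an $L$-Lipschitz extension of $f$. Each $x\in\{-1,1\}^m$ is at distance $r$ from $x+re_x$ and at distance $2$ from $\sigma_ix$. By H\"older's inequality and the identity $m^{1/p}=r^2$,
$$
\|x-F(x)\|_1\le m^{1-\frac1p}\|F(x+re_x)-F(x)\|_p\le m^{1-\frac1p}Lr=\frac{mL}{r}.
$$
Also $r\|F(x)-F(\sigma_ix)\|_\infty\le2L$. Lemma~\ref{lem:cube}, with $A=mL/r$ and $B=L/r$, yields $m\le2mL/r$. Consequently $L\ge r/2\ge(r/4)\|f\|_{\Lip}$, as required.\qed

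\end{document}
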